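\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Fact}[Def]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\TT}{\overline{\mathcal{T}}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CP}{\mathcal{P}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Stab}{Stab}
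\DeclareMathOperator{\SL}{SL}

\title[Semisimple actions of mapping class groups of genus one]{
Proper semisimple actions of mapping class groups of genus one
on CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping class group of a surface of genus one, with any
number of punctures and boundary components, acts metrically properly by
semisimple isometries on a complete CAT(0) space. This completes the list of
orientable surfaces of finite type whose mapping class groups have a proper
semisimple action: they are the surfaces of genus at most one and the closed
surface of genus two. The action is assembled from linear representations on
twisted cocycles of a punctured torus, in which all Dehn twists are
diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}
The mapping class group $\SL_2(\Z)$ of the torus acts properly on the
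hyperbolic plane, where the Dehn twists are parabolic. It also acts properly on
a tree, and this second action is semisimple, that is, every element attains
its translation length. It is natural to ask for which surfaces $S$ the mapping
class group $\Mod(S)$ has an action of the second kind: a proper action by
semisimple isometries on a complete CAT(0) space.

Kapovich-Leeb \cite{KL} showed that there is none in genus at least three.
Their obstruction comes from the centralizers of Dehn twists, and it extends to
surfaces of genus two with punctures or boundary (see also \cite{BH}). Bridson
\cite{B10} proved that in genus at least three every Dehn twist has a fixed
point in every semisimple action. In the same paper he constructed a proper
semisimple action for the closed surface of genus two, starting from the
CAT(0) structure of Brady-McCammond \cite{BM} on the five-strand braid group.

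To our knowledge, the case of genus one has remained open in general. The
obstruction does not apply, and neither do the known constructions. With two
punctures the group is commensurable with the four-strand braid group modulo
its center, so that \cite{Brady} can be used. Douba \cite{Douba} constructed
proper semisimple actions of finitely generated groups of diagonalizable
matrices (see also \cite{Button}), but linearity in genus one seems to be known
only for a few punctures \cite{Soroko}. The action on the Weil-Petersson
completion $\TT$ of Teichm\"uller space is semisimple, but every Dehn twist
fixes a point.

In this paper, we settle the case of genus one for all numbers of punctures and
boundary components. Our action is metrically proper, which is stronger than
the properness considered in \cite{BH} and \cite{B10}. As a result,
\emph{$\Mod(S)$ acts properly by semisimple isometries on a complete CAT(0)
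space if and only if $S$ has genus at most one or is closed of genus two}, and
the answer is the same for both notions of properness
(Theorem \ref{th:classification}).

We do not prove that these groups are linear. Instead we show that, for each
$R$, some linear representation with diagonalizable Dehn twists is injective on
the set of elements moving a base point of $\TT$ by at most $R$
(Theorem \ref{th:ball}). For large $R$ this set is infinite, so residual
finiteness does not give such a representation. We obtain it by the Long-Moody
construction \cite{Long}, with a local system defined by an elliptic function
as the input. The passage from representations to actions on buildings goes
back to Alperin-Shalen \cite{AS} and is also used in \cite{Douba}. The idea of
treating products of powers of diagonalizable matrices as exponential sums
appears in \cite{CRRZ}; we need only an elementary case of it.

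Section \ref{sec:prelim} collects the known results that we use. In
Section \ref{sec:rep}, we construct the representations and show that they
separate the elements of the group. In Section \ref{sec:action}, we construct
the action and derive the classification. The local system needed in
Section \ref{sec:rep} is constructed in Section \ref{sec:computation}, by a
computation of winding numbers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Isometries of CAT(0) spaces}
Let $X$ be a complete CAT(0) space. For an isometry $g$, we set
\[
 |g|=\inf_{x\in X}d(x,gx),\qquad \Min(g)=\{x\in X\mid d(x,gx)=|g|\}.
\]
We call $g$ semisimple if $\Min(g)\neq\emptyset$, and hyperbolic if in addition
$|g|>0$. An isometric action of a group $G$ is semisimple if all elements are.
It is \emph{proper} if each $x\in X$ has an $\varepsilon>0$ for which
$\{g\in G\mid d(x,gx)\leq\varepsilon\}$ is finite. It is \emph{metrically
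proper} if this set is finite for all $\varepsilon>0$, for one and hence every
$x$.

\begin{Fact}[{\cite[II.6.2, II.6.8]{BH}}]\label{fact:min}
Let $g$ be hyperbolic. Then $\Min(g)$ is isometric to a product $Y\times\R$, on
which $g$ acts by $(y,t)\mapsto(y,t+|g|)$. An isometry $h$ commuting with $g$
acts on it by $(y,t)\mapsto(h_Y(y),t+\phi(h))$, where $\phi$ is a homomorphism
from the centralizer of $g$ to $\R$. Moreover $|h|^2=|h_Y|^2+\phi(h)^2$.
\end{Fact}

\begin{Fact}[{cf. \cite[Remark 1]{B10}}]\label{fact:induction}
If a subgroup of finite index $k$ in $G$ has a metrically proper semisimple
action on $X$, then the induced action of $G$ on $X^k$ is metrically proper and
semisimple.
\end{Fact}

Such an action can also be restricted to a subgroup, or pulled back along a
homomorphism with finite kernel.

\begin{Fact}[{\cite[\S 6.9, Chapter 11]{AB}, \cite{B99}}]\label{fact:building}
Let $L$ be a field with a discrete valuation $v$. The Euclidean building of
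$\SL_d(L)$ is a complete CAT(0) space, and the action of $\SL_d(L)$ on it is
semisimple. A set of matrices moves a base point by a bounded amount if and
only if $v$ is bounded below on their entries.
\end{Fact}

The residue field need not be finite here: completeness and semisimplicity hold
because the building has only finitely many isometry types of cells.

\subsection{Mapping class groups}
All surfaces are connected, orientable and of finite type. Mapping classes fix
the boundary pointwise, $\PMod(S)\subset\Mod(S)$ is the subgroup fixing each
puncture, and $T_c$ is the Dehn twist about a simple closed curve $c$. We refer
to \cite{FM} for standard properties.

Let $E$ be a torus with distinct points $p_0,p_1,\dots,p_n$, where $n\geq1$.
Throughout the paper we set
\[
 M=E-\{p_1,\dots,p_n\},\qquad F=\pi_1(M,p_0),\qquad \Ga=\PMod(M-\{p_0\}).
\]
The group $F$ is free of rank $n+1$, and $\Ga$ is finitely generated.

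\begin{Fact}[{\cite[Chapters 4 and 8]{FM}}]\label{fact:birman}
There is an exact sequence $1\to F\to\Ga\to\PMod(M)\to1$. The action of $\Ga$
on $F$ by conjugation is the natural action on the fundamental group, and it is
faithful.
\end{Fact}

Let $\TT$ be the Weil-Petersson completion of the Teichm\"uller space of
$M-\{p_0\}$. We fix a point $o\in\TT$ and put
\[
 B_R=\{g\in\Ga\mid d(o,go)\leq R\}.
\]

\begin{Fact}\label{fact:WP}
\begin{enumerate}[{\rm (i)}]
\item {\rm (\cite{DW}, \cite[Theorem A]{B10})} The space $\TT$ is a complete
CAT(0) space, and the action of $\Ga$ on it is semisimple.
\item {\rm (\cite{Brock})} There is a coarsely $\Ga$-equivariant quasi-isometry
between $\TT$ and the pants graph of $M-\{p_0\}$.
\end{enumerate}
\end{Fact}

\subsection{Twisted cocycles}
Let $W$ be a finite-dimensional representation of $\Ga$. We write $W(g)$ for
the operator by which $g$ acts. The restriction of $W$ to $F$ defines a local
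system $\CW$ on $M$. Consider the space of twisted cocycles
\[
 Z^1(F;W)=\{z:F\to W\mid z(ff')=z(f)+W(f)z(f')\}.
\]
Its quotient by the coboundaries $f\mapsto(W(f)-1)w$ is $H^1(M;\CW)$. If
$x_0,\dots,x_n$ is a free basis of $F$, then the values $z(x_i)$ can be
prescribed arbitrarily, and
\begin{equation}\label{eq:fox}
 z(f)=\sum_{i=0}^n W\Big(\frac{\partial f}{\partial x_i}\Big)z(x_i),
\end{equation}
where $\partial f/\partial x_i\in\Z[F]$ are the Fox derivatives. In particular
$Z^1(F;W)$ has finite dimension. The group $\Ga$ acts on it by
\begin{equation}\label{eq:action}
 (g\cdot z)(f)=W(g)\,z(g^{-1}fg).
\end{equation}
For $h\in F$, the cocycle identity gives
\begin{equation}\label{eq:inner}
 (h\cdot z-z)(f)=(W(f)-1)\,z(h).
\end{equation}
Hence the induced action on $H^1(M;\CW)$ factors through $\Ga/F$.

\begin{Fact}[\cite{Fox}]\label{fact:fox}
Let $N$ be a normal subgroup of $F$. If $h\in N$ and all
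$\partial h/\partial x_i$ vanish in $\Z[F/N]$, then $h\in[N,N]$.
\end{Fact}

\section{Representations on twisted cocycles}\label{sec:rep}

\subsection{Admissible representations}
Let $q_1,q_2,\dots$ be indeterminates. We set $K_r=\Q(q_1,\dots,q_r)$ and
$K=\bigcup_rK_r$. A \emph{monomial} is a finite product
$q^e=q_1^{e_1}q_2^{e_2}\cdots$ with $e_i\in\Z$; in particular $1$ is a
monomial. Since $\Ga$ is finitely generated, every finite-dimensional
representation of $\Ga$ over $K$ is defined over some $K_r$.

\begin{Def}
A finite-dimensional representation $V$ of $\Ga$ over $K$ is \emph{admissible}
if, for every simple closed curve $c$ in $M-\{p_0\}$, the operator
$V(T_c^{12})$ is diagonalizable and its eigenvalues are monomials.
\end{Def}

The trivial representation is admissible, and so are direct sums and tensor
products of admissible representations. If $V$ is admissible, then so is
$(\det V)^{-1}$. It will be important that the exponent $12$ does not depend
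on $V$.

By a \emph{simple loop} we mean a nontrivial element of $F$ represented by a
simple closed curve through $p_0$. The curve may surround a single puncture.
The next proposition is where the genus matters. We prove it in
Section \ref{sec:computation}.

\begin{Prop}\label{prop:seed}
For each $r\geq0$, there is a matrix representation $U$ of $\Ga$ over
$\Q(q_{r+1},\dots,q_{r+n})$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For every $g\in\Ga$, the matrix $U(g^{12})$ is diagonal, and its diagonal
entries are monomials.
\item If $\ga\in F$ is a simple loop, then no diagonal entry of $U(\ga^{12})$
is equal to $1$.
\end{enumerate}
\end{Prop}

\begin{Lem}\label{lem:acyclic}
Let $V$ be an admissible representation defined over $K_r$, let $U$ be as in
Proposition \ref{prop:seed}, and put $W=V\otimes U$. Then $W$ is admissible,
and $W(\ga)-1$ is invertible for every simple loop $\ga$.
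\end{Lem}
\begin{proof}
By (i), $U$ is admissible, and hence so is $W$. The operator $W(\ga^{12})$ is a
direct sum of operators $\mu V(\ga^{12})$, where $\mu$ runs over the diagonal
entries of $U(\ga^{12})$. By (ii), each $\mu$ is transcendental over $K_r$,
whereas the eigenvalues of $V(\ga^{12})$ are algebraic over $K_r$. Thus $1$ is
not an eigenvalue of $W(\ga^{12})$, nor of $W(\ga)$.
\end{proof}

\subsection{Action of Dehn twists}
On ordinary cohomology, a Dehn twist about a nonseparating curve is a
nontrivial transvection. With coefficients in $\CW$, the curve has no
cohomology, and the unipotent part disappears.

\begin{Prop}\label{prop:cocycle}
For $W$ as in Lemma \ref{lem:acyclic}, the representation $Z^1(F;W)$ is
admissible.
\end{Prop}
\begin{proof}
Let $c$ be a simple closed curve in $M-\{p_0\}$, and put $T=T_c$. If $c$ bounds
a disc in $M$, then $T=1$, so we assume that it does not. There is then a
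simple loop $\ga$ which is disjoint from $c$ and freely homotopic to $c$ in
$M$. The twist $T$ commutes with $\ga$. By \eqref{eq:action}, the map
\[
 Z^1(F;W)\longrightarrow W\oplus H^1(M;\CW),\qquad z\longmapsto(z(\ga),[z])
\]
commutes with $T$. It is injective, because a coboundary $f\mapsto(W(f)-1)w$
vanishing at $\ga$ has $w=0$ by Lemma \ref{lem:acyclic}. Since $W$ is
admissible, it suffices to show that the action of $T^{12}$ on $H^1(M;\CW)$ is
annihilated by a polynomial whose roots are distinct monomials.

Let $A$ be a closed annular neighborhood of $c$ not containing $p_0$. The
monodromy of $\CW$ around $A$ is conjugate to $W(\ga)^{\pm1}$. By
Lemma \ref{lem:acyclic}, all cohomology groups of $A$ and of $\partial A$ with
coefficients in $\CW$ vanish. The Mayer-Vietoris sequence shows that the
restriction map
\begin{equation}\label{eq:MV}
 H^1(M;\CW)\longrightarrow\bigoplus_Y H^1(Y;\CW)
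\end{equation}
is an isomorphism, where $Y$ runs over the one or two components of
$M-\operatorname{int}A$.

To each $Y$ we associate a Dehn twist $T_Y\in\Ga$. If $p_0\in Y$, we put
$T_Y=T$. Otherwise we move $c$, $A$ and $Y$ by an isotopy of $M$ until the
interior of $Y$ contains $p_0$, and let $T_Y$ be the twist about the new curve.
This isotopy does not change the kernel of $H^1(M;\CW)\to H^1(Y;\CW)$. The
twists $T_Y$ and $T$ have the same image in $\Ga/F=\PMod(M)$, so they act in
the same way on $H^1(M;\CW)$.

Let $P(t)=\prod_\mu(t-\mu)$, where $\mu$ runs without repetition over the
eigenvalues of all the operators $W(T_Y^{12})$. These are monomials, and
$P(W(T_Y^{12}))=0$ for each $Y$. Now $T_Y$ commutes with every loop $f$ in $Y$
based at $p_0$. For such $f$ and any cocycle $z$, \eqref{eq:action} gives
\[
 \big(P(T_Y^{12})\cdot z\big)(f)=P\big(W(T_Y^{12})\big)\,z(f)=0.
\]
Therefore $P(T^{12})[z]$ restricts to zero on each $Y$, and it vanishes by
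\eqref{eq:MV}.
\end{proof}

\subsection{Separation of mapping classes}

\begin{Th}\label{th:separate}
Every nontrivial element of $\Ga$ acts nontrivially in some admissible
representation.
\end{Th}

We use the following form of linear independence.

\begin{Lem}\label{lem:independent}
Let $s_1,\dots,s_l\in\Ga$. Suppose that any two of them have different images
in some admissible representation. Then there is an admissible $V$ such that
$V(s_1),\dots,V(s_l)$ are linearly independent over $K$.
\end{Lem}
\begin{proof}
Taking a direct sum, we find an admissible $V_0$ for which the matrices
$V_0(s_j)$ are pairwise distinct. For each $j$, a product of $l-1$ affine
functions of the matrix entries takes the value $1$ at $V_0(s_j)$ and $0$ at
the other matrices. Any polynomial of degree at most $l-1$ in the entries of
$V_0(s)$ is a linear function of $V(s)$, where
$V=\bigoplus_{k=0}^{l-1}V_0^{\otimes k}$. This $V$ has the required property.
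\end{proof}

\begin{proof}[Proof of Theorem \ref{th:separate}]
Let $\widehat N$ be the intersection of the kernels of all admissible
representations, and put $N=\widehat N\cap F$. Take $h\in N$ and an index $i$.
We write
\[
 \frac{\partial h}{\partial x_i}=\sum_{j=1}^l m_js_j\quad\text{in }\Z[F/N],
\]
where $m_j\in\Z$ and $s_1,\dots,s_l\in F$ are distinct modulo $N$. Choose $V$
by Lemma \ref{lem:independent}, and let $W=V\otimes U$ be as in
Lemma \ref{lem:acyclic}.

By Proposition \ref{prop:cocycle}, $h$ acts trivially on $Z^1(F;W)$. Taking a
simple loop for $f$ in \eqref{eq:inner}, we see that $z(h)=0$ for every cocycle
$z$. By \eqref{eq:fox}, this means $W(\partial h/\partial x_i)=0$. The group
$N$ acts trivially on the admissible representation $W$, so we obtain
\[
 \sum_{j=1}^l V(s_j)\otimes m_jU(s_j)=0.
\]
The $V(s_j)$ are linearly independent and the $U(s_j)$ are invertible. Hence
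all $m_j$ vanish.

Since $i$ is arbitrary, Fact \ref{fact:fox} gives $h\in[N,N]$. Thus $N$ is
perfect. It is also free, being a subgroup of $F$, and so $N=1$. The normal
subgroups $\widehat N$ and $F$ then commute, and $\widehat N=1$ by
Fact \ref{fact:birman}.
\end{proof}

\section{Actions on CAT(0) spaces}\label{sec:action}

\subsection{Weil-Petersson balls}
We first show that a single representation suffices on each $B_R$.

\begin{Th}\label{th:ball}
For each $R>0$, there is an admissible representation of $\Ga$ which is
injective on $B_R$.
\end{Th}

The proof uses two lemmas. A \emph{twist word} is a map $w:\Z^k\to\Ga$ of the
form
\[
 w(\nu)=T_{c_1}^{12\nu_1}\cdots T_{c_k}^{12\nu_k}\,h,
\]
where $k\geq0$, the curves $c_1,\dots,c_k$ are fixed, and $h\in\Ga$ is fixed.

\begin{Lem}\label{lem:cover}
Each $B_R$ is covered by the images of finitely many twist words.
\end{Lem}
\begin{proof}
Call a subset of $\Ga$ \emph{small} if it can be covered in this way. Finite
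sets are small, and so are finite unions of small sets. The product of two
small sets is small, because $hT_ch^{-1}=T_{h(c)}$. The stabilizer of a pants
decomposition is small, since the twelfth powers of the twists about its curves
commute and generate a subgroup of finite index in it.

There are finitely many $\Ga$-orbits of pants decompositions. Let $\CP$ be a
set of representatives, and fix $P_0\in\CP$. The neighbors of a vertex $P$ in
the pants graph form finitely many orbits under $\Stab(P)$: for each curve $c$
of $P$, the elementary moves replacing $c$ form at most two orbits under $T_c$.
Hence there is a finite set $H\subset\Ga$ such that every neighbor of every
$P\in\CP$ has the form $shP'$ with $s\in\Stab(P)$, $h\in H$ and $P'\in\CP$.

Put $\Sigma=\bigcup_{P\in\CP}\Stab(P)$. By induction on $k$, a vertex at
distance $k$ from $P_0$ has the form $g'P'$ with $g'\in(\Sigma H)^k$ and
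$P'\in\CP$. If this vertex is $gP_0$, then $P'=P_0$, and $g$ belongs to the
small set $(\Sigma H)^k\Sigma$. By Fact \ref{fact:WP} (ii), $k$ is bounded for
$g\in B_R$.
\end{proof}

Let $V$ be an admissible representation defined over $K_r$. The eigenvalues
$\mu$ of $V(T_c^{12})$ are monomials algebraic over $K_r$, so they lie in
$K_r$. We thus have $V(T_c^{12m})=\sum_\mu\mu^m\Pi_\mu$ for $m\in\Z$, with
projections $\Pi_\mu$ defined over $K_r$. It follows that, for a twist word
$w$, each matrix entry of $V(w(\nu))$ is a finite sum
\begin{equation}\label{eq:exp}
 \varphi(\nu)=\sum_j a_j\,q^{L_j(\nu)}
 \qquad(a_j\in K_r,\ \ L_j:\Z^k\to\Z^r\text{ linear}).
\end{equation}
Let $v_i^+$ and $v_i^-$ be the discrete valuations of $K_r$ given by the orders
of vanishing at $q_i=0$ and at $q_i=\infty$.

\begin{Lem}\label{lem:exp}
Let $\varphi$ be of the form \eqref{eq:exp}.
\begin{enumerate}[{\rm (i)}]
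\item The zero set of $\varphi$ is the intersection of $\Z^k$ with a finite
union of affine subspaces of $\Q^k$.
\item For each $C$, the function $\varphi$ takes only finitely many values $b$
with $v_i^{\pm}(b)\geq-C$ for $i=1,\dots,r$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $D$ be a common denominator of the $a_j$. Expanding the polynomials $Da_j$,
we get
\[
 D\varphi(\nu)=\sum_{l=1}^{m}\beta_l\,q^{A_l(\nu)},
\]
where $\beta_l\in\Q$ and the $A_l:\Z^k\to\Z^r$ are affine maps.

(i) This sum vanishes if and only if $\{1,\dots,m\}$ has a partition such that,
in each block, the $\beta_l$ add up to zero and the vectors $A_l(\nu)$
coincide. There are finitely many partitions, and each imposes affine equations
on $\nu$.

(ii) The bounds on the valuations confine the exponents of the Laurent
polynomial $D\varphi(\nu)$ to a finite box independent of $\nu$. Each
coefficient is the sum of a subfamily of $\beta_1,\dots,\beta_m$. Only finitely
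many Laurent polynomials satisfy both conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Fix a twist word $w:\Z^k\to\Ga$. For an admissible $V$, put
\[
 Z_V=\{\nu\in\Z^k\mid V(w(\nu))=1\}.
\]
We apply Lemma \ref{lem:exp} (i) to the entries of $V(w(\nu))-1$. It shows that
$Z_V$ is closed in the topology on $\Z^k$ induced by the Zariski topology of
$\Q^k$. This topology is Noetherian, so we can choose $V$ with $Z_V$ minimal.
Since $Z_{V\oplus V'}=Z_V\cap Z_{V'}$, we have $Z_V\subset Z_{V'}$ for every
admissible $V'$. By Theorem \ref{th:separate}, $V(w(\nu))=1$ then implies
$w(\nu)=1$.

Cover $B_{2R}$ by the images of finitely many twist words, and take the direct
sum of the corresponding representations. Its kernel meets $B_{2R}$ only in the
identity. Since $g^{-1}g'\in B_{2R}$ for $g,g'\in B_R$, it is injective on
$B_R$.
\end{proof}

\begin{Cor}\label{cor:building}
For each $R>0$, there is a semisimple action of $\Ga$ on a finite product $X_R$
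of Euclidean buildings such that, for any $y\in X_R$ and $C>0$, the set
$\{g\in B_R\mid d(y,gy)\leq C\}$ is finite.
\end{Cor}
\begin{proof}
Let $V$ be given by Theorem \ref{th:ball}. Replacing it by
$V\oplus(\det V)^{-1}$, we may assume that it takes values in $\SL_d(K_r)$. Let
$X_R$ be the product of the buildings for the $2r$ valuations $v_i^\pm$. The
action is semisimple by Fact \ref{fact:building}. By the same fact, the
valuations of the entries of $V(g)$ are bounded below on the set in question.
By Lemma \ref{lem:cover} and Lemma \ref{lem:exp} (ii), this set has finite
image under $V$. It is finite because $V$ is injective on $B_R$.
\end{proof}

\subsection{The case of genus one}

\begin{Th}\label{th:genus-one}
\begin{enumerate}[{\rm (i)}]
\item The group $\Ga$ has a metrically proper semisimple action on a complete
CAT(0) space.
\item The group $\Ga$ has a proper semisimple action on the product of $\TT$
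and finitely many Euclidean buildings.
\end{enumerate}
\end{Th}
\begin{proof}
(i) Put $(X_0,o_0)=(\TT,o)$. For each integer $R\geq1$, take $X_R$ from
Corollary \ref{cor:building} and a base point $o_R\in X_R$. Enumerate $\Ga$ as
$g_1,g_2,\dots$. For all $R\geq0$ and $i\geq1$, choose a point $y_{R,i}\in X_R$
at which $g_i$ attains its translation length. For $R\geq1$, we multiply the
metric $d_R$ of $X_R$ by a small positive constant so that
\begin{equation}\label{eq:scale}
 d_R(o_R,g_io_R)\leq2^{-R},\qquad d_R(o_R,y_{R,i})\leq2^{-R}
 \qquad(1\leq i\leq R).
\end{equation}
This does not affect the conclusion of Corollary \ref{cor:building}. We define
\[
 X=\Big\{(y_R)\in\prod_{R\geq0}X_R\ \Big|\ \sum_R d_R(o_R,y_R)^2<\infty\Big\},
 \qquad d(y,y')^2=\sum_R d_R(y_R,y'_R)^2 .
\]
This space is complete. Midpoints are taken coordinatewise, and the
Bruhat-Tits inequality \cite[II.1.9]{BH} for $X$ is the sum of those for the
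factors. Hence $X$ is CAT(0).

By the first inequality of \eqref{eq:scale}, each $g_i$ sends the point
$\mathbf{o}=(o_R)$ into $X$. So the diagonal action of $\Ga$ preserves $X$ and
is isometric. By the second inequality, the point $(y_{R,i})_{R\geq0}$ lies in
$X$. It minimizes the displacement of $g_i$ in every coordinate, and therefore
$g_i$ is semisimple.

Finally, let $R\geq1$ be an integer and suppose that
$d(\mathbf{o},g\mathbf{o})\leq R$. The zeroth coordinate shows that $g\in B_R$,
and the $R$-th coordinate shows that $d_R(o_R,go_R)\leq R$. By
Corollary \ref{cor:building}, there are only finitely many such $g$.

(ii) By Fact \ref{fact:WP} (ii), every point of $\TT$ lies within a fixed
distance $\delta$ of the orbit $\Ga o$. Put $R=2\delta+1$, and consider the
semisimple action on $\TT\times X_R$. To check properness at a point $(x,y)$,
we may translate it and assume $d(o,x)\leq\delta$. An element $g$ moving
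$(x,y)$ by at most $1$ then lies in $B_R$ and satisfies $d(y,gy)\leq1$. There
are finitely many such $g$ by Corollary \ref{cor:building}.
\end{proof}

\begin{Rem}
The space in (i) has infinite dimension. Our argument does not decide whether a
metrically proper semisimple action exists in finite dimension. Nor does it
decide whether $\Ga$ is linear, since the representation in
Theorem \ref{th:ball} depends on $R$.
\end{Rem}

\subsection{Classification}

\begin{Th}\label{th:classification}
Let $S$ be a connected orientable surface of finite type, possibly with
punctures and boundary. The following conditions are equivalent.
\begin{enumerate}[{\rm (a)}]
\item $\Mod(S)$ has a metrically proper semisimple action on a complete CAT(0)
space.
\item $\Mod(S)$ has a proper semisimple action on a complete CAT(0) space.
\item $S$ has genus at most one, or $S$ is the closed surface of genus two.
\end{enumerate}
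\end{Th}

The implication (b)$\Rightarrow$(c) is the obstruction of Kapovich-Leeb
\cite{KL}; see also \cite{BH} and \cite{B10}. We include a proof that covers
all choices of punctures and boundary.

\begin{proof}
The implication (a)$\Rightarrow$(b) is immediate.

(c)$\Rightarrow$(a). Let $S$ have genus one and no boundary. If it has at most
one puncture, then $\Mod(S)=\SL_2(\Z)$ acts on a locally finite tree with
finite stabilizers. Otherwise $\PMod(S)$ is one of our groups $\Ga$, and we
apply Theorem \ref{th:genus-one} (i) and Fact \ref{fact:induction}.

Next let $S$ have genus at most one and nonempty boundary. We may exclude the
disc, the once-punctured disc and the annulus, whose groups are trivial or
infinite cyclic. In genus one, glue a twice-punctured disc to each boundary
component. In genus zero, do the same, but use a one-holed torus for one of the
components. We obtain a surface $S'$ of genus one without boundary, and
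$\Mod(S)\to\Mod(S')$ is injective by \cite[Theorem 3.18]{FM}.

Let $S$ be a sphere with $p$ punctures. If $p\leq3$, then $\Mod(S)$ is finite.
If $p\geq4$, then the pure braid group on $p-1$ strands is isomorphic to
$\PMod(S)\times\Z$. So $\PMod(S)$ embeds in the mapping class group of a
punctured disc, and Fact \ref{fact:induction} applies. Finally, the mapping
class group of the closed surface of genus two maps to that of the sphere with
six punctures, with kernel of order two \cite{BiH}.

(b)$\Rightarrow$(c). Suppose that $S$ has genus at least two and is not closed
of genus two. In a proper semisimple action, every element of infinite order is
hyperbolic. Choose a compact subsurface $S_0\subset S$ of genus two with a
single boundary curve $e$. The twist $T_e$ is central in $\Mod(S_0)$, and this
group has finite abelianization \cite{Korkmaz}. By Fact \ref{fact:min}, $T_e$
is not hyperbolic, so it has finite order in $\Mod(S)$. Hence $e$ bounds a disc
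or a once-punctured disc. The only remaining case is the surface of genus two
with one puncture and no boundary.

In this case, let $a$ and $a'$ be disjoint nonseparating curves which bound an
annulus containing the puncture. Cutting $S$ along $a$ gives a surface $S_a$ of
genus one with two boundary components and one puncture. We use the star
relation \cite{Gervais} in $S_a$, and the chain relation \cite[\S 4.4]{FM} in
the two-holed torus bounded by $a$ and $a'$:
\[
 (T_{b_1}T_{b_2}T_{b_3}T_{b_4})^3=T_a^2,\qquad
 (T_{c_1}T_{c_2}T_{c_3})^4=T_aT_{a'} .
\]
All the curves $b_i$ and $c_i$ are nonseparating in $S_a$, so their twists are
conjugate in the centralizer of $T_a$. Let $\phi$ be the homomorphism of
Fact \ref{fact:min} for $g=T_a$. Both left-hand sides are products of twelve
such twists, and therefore $\phi(T_{a'})=\phi(T_a)=|T_a|$. We also have
$|T_{a'}|=|T_a|$, since the two twists are conjugate in $\Mod(S)$. By
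Fact \ref{fact:min}, it follows that $|(T_{a'})_Y|=0$, and then
$|T_{a'}T_a^{-1}|=0$. This is a contradiction, because $T_{a'}T_a^{-1}$ has
infinite order.
\end{proof}

\section{Computation of winding numbers}\label{sec:computation}
It remains to prove Proposition \ref{prop:seed}.

\subsection{A character of a subgroup of index four}
We first assume $n=1$. Let $\HH$ be the upper half-plane, put
$\La_\tau=\Z+\Z\tau$, and set
\[
 \Omega=\{(\tau,u)\in\HH\times\C\mid u\notin\La_\tau\}.
\]
The group $J=\Z^2\rtimes\SL_2(\Z)$ acts on $\Omega$ by the translations of $u$
by $\La_\tau$ and by
\[
 (\tau,u)\longmapsto\Big(\frac{a\tau+b}{c\tau+d},\frac{u}{c\tau+d}\Big).
\]
The quotient is the moduli space of tori with two ordered marked points, namely
$p_1=0$ and $p_0=u$. Its orbifold fundamental group is $\Ga$. The natural
surjection $\Ga\to J$ maps $F=\pi_1((\C-\La_\tau)/\La_\tau)$ onto $\Z^2$.

Let $\Ga'\subset\Ga$ be the preimage of $J'=(2\Z)^2\rtimes\SL_2(\Z)$. It has
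index four, its left cosets have representatives $s_1,\dots,s_4\in F$, and
$\Ga'\cap F$ is the fundamental group of the covering
$(\C-\La_\tau)/2\La_\tau$. Using the Weierstrass function $\wp$ and the modular
discriminant $\Delta$, we define
\[
 \Phi(\tau,u)=\frac{\wp'(u/2;\tau)^4}{\Delta(\tau)} .
\]
As a function of $u$, it is even and $2\La_\tau$-periodic. It has poles of
order $12$ on $2\La_\tau$, zeros of order $4$ on $\La_\tau-2\La_\tau$, and no
other zeros or poles. Since $\wp'$ has weight $3$ and $\Delta$ has weight $12$,
it is a $J'$-invariant holomorphic map $\Omega\to\C^*$. It therefore induces a
homomorphism
\[
 \chi:\Ga'\longrightarrow\pi_1(\C^*)=\Z .
\]
On $\Ga'\cap F$, the value of $\chi$ is the winding number of
$\Phi(\tau,\cdot)$ along the loop.

For an indeterminate $q$, let $U_q$ be the four-dimensional representation of
$\Ga$ induced from the character $q^{\chi}$ of $\Ga'$. The order of a
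permutation of four letters divides $12$. Hence, for every $g\in\Ga$, the
element $g^{12}$ fixes all four cosets, and
\begin{equation}\label{eq:diag}
 U_q(g^{12})=\operatorname{diag}\big(q^{\chi(s_i^{-1}g^{12}s_i)}\big)_{i=1,\dots,4}.
\end{equation}

\subsection{Winding numbers along simple loops}

\begin{Lem}\label{lem:winding}
Let $n=1$. If $\ga$ is a simple loop, then no diagonal entry of $U_q(\ga^{12})$
is equal to $1$.
\end{Lem}
\begin{proof}
The assertion concerns eigenvalues, so it is unchanged if $\ga$ is inverted or
conjugated in $\Ga$. The group $\PMod(M)$ acts transitively on nonseparating
curves. We may thus assume that $\ga$ is freely homotopic either to a small
circle around $u=0$ or to the horizontal curve $\tau/2+[0,1]$. The exponents in
\eqref{eq:diag} are the winding numbers of $\Phi$ along the lifts of $\ga^{12}$
to $\C/2\La_\tau$.

In the first case, each lift goes twelve times around a point of $\La_\tau$.
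The winding number is $12\cdot4$ or $12\cdot(-12)$.

In the second case, each lift is freely homotopic to six turns along one of the
closed curves $\pm\tau/2+[0,2]$. Let $w_\pm$ be the winding numbers of $\Phi$
along these two curves. The map $u\mapsto-u$ exchanges the curves and reverses
their directions. Since $\Phi$ is even, we have $w_-=-w_+$. The cylinder
$\{|\operatorname{Im}u|<\operatorname{Im}\tau/2\}/2\Z$ between them contains
the pole $u=0$ and the zero $u=1$. The argument principle gives
\[
 w_--w_+=4-12=-8 .
\]
Hence $w_\pm=\pm4$, and the exponents are $\pm24$. In both cases they are
nonzero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:seed}}
Let $n\geq1$ be arbitrary. For $j=1,\dots,n$, forgetting all marked points
except $p_0$ and $p_j$ gives a homomorphism $\Ga\to\PMod(E-\{p_0,p_j\})$. Its
restriction to $F$ is induced by the inclusion $M\subset E-\{p_j\}$. Let
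$U^{(j)}$ be the pullback of $U_q$ along this homomorphism, with $q=q_{r+j}$.
We set
\[
 U=U^{(1)}\otimes\dots\otimes U^{(n)} .
\]
Property (i) follows from \eqref{eq:diag}.

Let $\ga\in F$ be a simple loop. If it is nonseparating, then it remains a
simple loop in $E-\{p_j\}$ for every $j$. If it is separating, then it bounds a
disc in $E$. This disc contains some $p_j$ with $j\geq1$, because $\ga\neq1$,
and $\ga$ remains a simple loop in $E-\{p_j\}$ for this $j$. In either case,
Lemma \ref{lem:winding} gives an index $j$ such that $q_{r+j}$ has a nonzero
exponent in every diagonal entry of $U(\ga^{12})$. This proves (ii). \qed

\end{document}
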